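\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cZ{{\mathcal Z}}
\def\cB{{\mathcal B}}
\def\m{{\mathfrak m}}
\def\bx{{\mathbf x}}
\def\ep{{\varepsilon}}
\def\et{{\text{\rm\'et}}}
\def\Prob{{\rm Prob}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{At least half of all double planes\\ in characteristic three are ordinary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, over any fixed finite field of characteristic $3$, at least half of the smooth double planes $X$ are ordinary as the degree tends to infinity, and that the average order of $H^2_\et(X,\Z/3\Z)$ tends to $2$.
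\end{abstract}

\tableofcontents

\section{Introduction}

Let $q$ be a power of $3$. By a {\it double plane} over $\F_q$ we mean a surface
$$X_f:\ w^2=f(x,y,z),$$
where $f$ is a form of even degree $2e$ that defines a smooth plane curve. The surface $X_f$ is smooth and projective, with geometric genus $p_g=(e-1)(e-2)/2$. It is a K3 surface for $e=3$ and is of general type for $e\geq4$. It is {\it ordinary} if Frobenius acts bijectively on $H^2(X_f,\cO)$, that is, if its Hasse--Witt matrix is invertible. All our proportions and averages are taken over the forms $f$ of degree $2e$, with $q$ fixed and $e\to\infty$. Our main result is:

\begin{theorem}\label{ordinary}
At least half of all double planes over $\F_q$ are ordinary.
\end{theorem}
The same argument yields an average of Cohen--Lenstra type for these surfaces:

\begin{theorem}\label{etale}
The average order of $H^2_\et(X,\Z/3\Z)$, over all double planes $X$ over $\F_q$, is $2$. In particular, this group vanishes for at least half of them.
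\end{theorem}

The precise form of Theorem~\ref{ordinary} is the inequality
\begin{equation}\label{precise}
\liminf_{e\to\infty}\,
\frac{\#\{f \mbox{ smooth of degree } 2e:\ X_f \mbox{ is ordinary}\}}
{\#\{f \mbox{ smooth of degree } 2e\}}\ \geq\ \frac{q-2}{q-1}.
\end{equation}
This gives $50\%$ over $\F_3$, $87.5\%$ over $\F_9$, and more than $96\%$ over $\F_{27}$. We do not prove that the limit exists; its expected value is discussed in \S4.

Both theorems come from a statement that holds in every odd characteristic $p$. Let $q$ now be a power of $p$, and let $R_j$ be the space of forms of degree $j$ in $R=\F_q[x,y,z]$. Write $\bx^u=x^{u_1}y^{u_2}z^{u_3}$ and ${\bf 1}=(1,1,1)$, and define
$$\psi\Bigl(\sum_u c_u\bx^u\Bigr)=\sum_u c_{pu+(p-1){\bf 1}}^{1/p}\,\bx^u .$$
Each $f\in R_{(p-1)e}$ gives a $p^{-1}$-linear operator
$$\cC_f:R_{e-3}\to R_{e-3},\qquad \cC_f(g)=\psi(fg).$$
For $p=3$ this is the Cartier operator on the regular $2$-forms of $X_f$.

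\begin{theorem}\label{average}
Let $q$ be a power of an odd prime $p$, and let $\lambda\in\F_q$. As $e\to\infty$, the average over smooth forms $f\in R_{(p-1)e}$ of the number of solutions $g\in R_{e-3}$ of $\cC_f(g)=\lambda g$ tends to $2$.
\end{theorem}
Theorems~\ref{ordinary}--\ref{average} remain true when finitely many Taylor coefficients of $f$ are prescribed; see \S\ref{sievesec} for the families that we allow. For example:

\begin{corollary}\label{pointless}
For every sufficiently large $e$, there is an ordinary double plane over $\F_3$, branched along a curve of degree $2e$, that has no $\F_3$-point.
\end{corollary}

To prove Theorem~\ref{average}, we count pairs $(f,g)$. When $f$ and $g$ are expanded over the subring of $p$-th powers, $\cC_f(g)$ becomes a bilinear expression $\sum f_\ep g_\ep$ with $p^2$ terms. For fixed $g$, the number of solutions $f$ is therefore governed by the ideal generated by the forms $g_\ep$. These have degree at most one third of that of $g$, which is just small enough for a Koszul argument to describe the relevant graded piece of the ideal in terms of the scheme of common zeros of the $g_\ep$. We show that the forms $g$ for which this scheme is large make a negligible contribution. For the other $g$ the count becomes a local one, and the local densities are all equal to $1$. A version of Poonen's sieve \cite{Poonen}, carried out inside the space of solutions $f$, then removes the singular branch curves. Finally, a nontrivial kernel has at least $q$ elements, so an average of $2$ forces \eqref{precise}. This use of a gap in the possible orders goes back to Davenport and Heilbronn \cite{DH}; it is applied to Selmer groups in, e.g.,~\cite{BSZ}.

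Generic hypersurfaces and complete intersections have long been known to be ordinary; see Koblitz \cite{Koblitz} and Illusie \cite{Illusie}. Results of this kind give no information about proportions over a fixed finite field, since the degree of the Hasse--Witt determinant grows with that of the variety. For curves, the question over a fixed field was raised by Cais, Ellenberg, and Zureick-Brown \cite{CEZ}, and was studied for Artin--Schreier and superelliptic families by Sankar \cite{Sankar}. The closest earlier work is that of Garton, Thunder, and Weir \cite{GTW} on the $a$-numbers of hyperelliptic curves in characteristic $3$, which also rests on the linear dependence of the Cartier operator on the branch polynomial. We know of no earlier result giving a positive proportion of ordinary surfaces among the double planes of large degree over a fixed finite field.

\section{Preliminaries}

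Throughout, $q$ is a power of an odd prime $p$. We put $N_j=\dim R_j$, so that $N_j=(j+1)(j+2)/2$ for $j\geq0$ and $N_j=0$ for $j<0$. For a finite subscheme $Y\subset\PP^2$ we put $|Y|=\dim_{\F_q}H^0(Y,\cO_Y)$, and we set $|Y|=\infty$ for a closed subscheme that is not finite. We use repeatedly that
\begin{equation}\label{interp}
R_j\to H^0(Y,\cO_Y(j))\ \mbox{ is surjective for } j\geq |Y|-1;
\end{equation}
see \cite[Lem.~2.1]{Poonen}. A form is {\it singular} at a point $P$ if its local equation lies in $\m_P^2$, and it is {\it smooth} if it is singular nowhere.

\subsection{The Cartier operator of a double plane}

We first translate the geometric conditions in Theorems~\ref{ordinary} and~\ref{etale} into conditions on $\cC_f$.

\begin{lemma}\label{cartier}
Let $p=3$ and $e\geq3$, and let $f\in R_{2e}$ be smooth. Then:
\begin{itemize}
\item[{\rm (a)}] $X_f$ is ordinary if and only if $\ker\cC_f=0$;
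\item[{\rm (b)}] $\#H^2_\et(X_f,\Z/3\Z)=\#\ker(\cC_f-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X=X_f$. On the chart $z=1$, the regular $2$-forms on $X$ are the forms $g\,dx\wedge dy/w$ with $g\in R_{e-3}$. The Cartier operator $C$ satisfies
$$C\Bigl(\frac{g\,dx\wedge dy}{w}\Bigr)=C\Bigl(\frac{fg\,dx\wedge dy}{w^3}\Bigr)=\frac{\psi(fg)\,dx\wedge dy}{w},$$
so $C$ is identified with $\cC_f$. Serre duality, followed by the trace from $\F_q$ to $\F_3$, is a perfect $\F_3$-bilinear pairing between $H^0(X,\Omega^2)$ and $H^2(X,\cO)$. Under it, $C$ is adjoint to the absolute Frobenius $F$. This proves (a), and shows that the kernels of $C-1$ and $F-1$ have the same order.

The direct image of $\cO_X$ on $\PP^2$ is $\cO\oplus\cO(-e)$, so $H^1(X,\cO)=0$. The Artin--Schreier sequence therefore identifies $H^2_\et(X,\Z/3\Z)$ with the kernel of $F-1$ on $H^2(X,\cO)$, which gives (b).
\end{proof}

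\begin{remark}{\em
For general odd $p$, the same computation identifies $\cC_f$ with the Cartier operator on the forms $g\,dx\wedge dy/w$ of the cyclic cover $w^{p-1}=f$. These make up one eigenspace for the covering group, and they exhaust the regular $2$-forms only when $p=3$.
}\end{remark}

\subsection{Ideals with finitely many zeros}

The {\it base scheme} of a collection of forms is the closed subscheme of $\PP^2$ that they define. The next lemma is a variant of Macaulay's bound. Its proof is the standard diagram chase for a complex that is exact away from a finite set, as in \cite{GLP}.

\begin{lemma}\label{koszul}
Let $t\geq0$, and let $g_i\in R_{b_i}$, with $b_i\leq t$, be finitely many forms whose base scheme $B$ is finite. Let $j\geq3t$, and let $Z\subset\PP^2$ be a finite subscheme, possibly empty, with $|Z|\leq j-2t+1$. Then every element of $H^0(\PP^2,\cI_Z\cI_B(j))$ can be written as $\sum f_ig_i$, where each $f_i\in R_{j-b_i}$ vanishes on $Z$.

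In particular, the ideal generated by the $g_i$ has codimension at most $|B|$ in degree $j$.
\end{lemma}

\begin{proof}
Twist the Koszul complex of the $g_i$ by $\cO(j)$, and multiply each term by $\cI_Z$. In the resulting complex $\cK_\bullet$, the term $\cK_n$ is a direct sum of sheaves $\cI_Z(a)$ with $a\geq j-nt$, and the image of $\cK_1\to\cK_0$ is $\cI_Z\cI_B(j)$. Let $\cB_n\subset\cZ_n\subset\cK_n$ be the boundaries and cycles. The complex is exact away from $B\cup Z$, so each $\cZ_n/\cB_n$ has finite support and no higher cohomology.

Since $j\geq 3t$, we have $H^2(\cK_3)=0$. Hence $H^2(\cB_2)=0$, and so $H^2(\cZ_2)=0$. By \eqref{interp}, we also have $H^1(\cK_2)=0$. The sequence $0\to\cZ_2\to\cK_2\to\cB_1\to0$ now gives $H^1(\cB_1)=0$, and so $H^1(\cZ_1)=0$. Thus $H^0(\cK_1)\to H^0(\cI_Z\cI_B(j))$ is surjective. The last assertion is the case $Z=\emptyset$.
\end{proof}

\subsection{Finite subschemes of the plane}

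We need to know how many finite base schemes there can be, and how many conditions each one imposes. The first question is answered by the following formula.

\begin{theorem}[Ellingsrud--Str{\o}mme \cite{ES}, G\"ottsche \cite{Gottsche}]\label{hilb}
Let $H_\ell$ be the number of finite subschemes $Y\subset\PP^2$ defined over $\F_q$ with $|Y|=\ell$. Then
$$\sum_{\ell\geq0}H_\ell\,T^\ell=\prod_{i\geq1}\frac1{(1-q^{i-1}T^i)(1-q^iT^i)(1-q^{i+1}T^i)}.$$
\end{theorem}
The product converges at $T=q^{-3}$, so $H_\ell=O(q^{3\ell})$. This is all that we shall use. For the second question we have:

\begin{lemma}\label{conditions}
Let $B$ be the base scheme of a collection of forms of degree at most $t$, and suppose that $|B|=\ell<\infty$. Then for every $b\geq t-2$, the map $R_b\to H^0(B,\cO_B(b))$ has rank at least $(\ell-\sqrt{2\ell})/2$.
\end{lemma}

\begin{proof}
We may assume that $B$ is nonempty, so that $t\geq1$, and we may extend scalars to $k=\bar\F_q$. Since $B$ is finite, two coprime forms of degree $t$ vanish on it. Choose coordinates so that the line $z=0$ misses their common zeros. Let $I$ be the saturated ideal of $B$, and let $u_j$ be the dimension of the degree $j$ part of $A=R/(I,z)$. As $z$ is a nonzerodivisor on $R/I$, the rank in question is $\sum_{j\leq b}u_j$, and $\ell=\sum_ju_j$.

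The ring $A$ is a quotient of $k[x,y]$ by an ideal containing two coprime forms of degree $t$. Hence $u_j=0$ for $j>2t-2$, and $u_{2t-2-j}\leq j+1$ for $0\leq j\leq t-1$. Moreover, the dimension of a nonzero space of binary forms increases strictly when the space is multiplied by all linear forms. Thus the sequence $u_j$ is nonincreasing from the first degree in which the ideal is nonzero, and so
$$u_j\geq\min(j+1,\,u_{j'})\qquad\mbox{for } 0\leq j\leq j'.$$
It follows that $u_j\geq u_{2t-2-j}$ for $0\leq j\leq t-1$, whence
$$\ell\leq 2\sum_{j\leq t-2}u_j+u_{t-1}.$$
It also follows that $u_j\geq j+1$ for $0\leq j<u_{t-1}$, whence $u_{t-1}\leq\sqrt{2\ell}$. The lemma follows from these two inequalities.
\end{proof}

\subsection{Families defined by Taylor conditions}\label{sievesec}

Fix a finite subscheme $Z_0\subset\PP^2$, a trivialization of $\cO(1)$ on $Z_0$, and a subset $\Sigma\subset H^0(Z_0,\cO_{Z_0})$. Let $\cF_d$ be the set of smooth forms $f\in R_d$ with $f|_{Z_0}\in\Sigma$. We call the family $\cF=(\cF_d)$ {\it admissible} if $\liminf_{d\to\infty}\#\cF_d/\#R_d>0$.

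\begin{theorem}[{Poonen \cite[Thm.~1.2, Lems.~2.4 and 2.6]{Poonen}}]\label{poonen}\
\begin{itemize}
\item[{\rm (a)}] As $d\to\infty$, the proportion of $f\in R_d$ that satisfy $f|_{Z_0}\in\Sigma$ and have no singular point outside $Z_0$ tends to $\#\Sigma\cdot q^{-|Z_0|}\cdot\zeta_{\PP^2\setminus Z_0}(3)^{-1}$.
\item[{\rm (b)}] Let $\delta(M)$ be the upper limit, as $d\to\infty$, of the proportion of $f\in R_d$ that are singular at some closed point of degree greater than $M$. Then $\delta(M)\to0$ as $M\to\infty$.
\end{itemize}
\end{theorem}
By (a), the family of all smooth forms is admissible. So is any family obtained by prescribing nonzero values at finitely many closed points.

\section{Proofs of Theorems \ref{ordinary} and \ref{etale}}

\subsection{Setup and notation}

Fix $\lambda\in\F_q$ and an admissible family $\cF$. Put
$$d=(p-1)e,\qquad s=e-3,\qquad t=\lfloor s/p\rfloor,$$
and for $f\in R_d$ let $n(f)$ be the number of {\it nonzero} $g\in R_s$ with $\cC_f(g)=\lambda g$. The symbols $\Prob$ and $\E$ refer to the uniform measures on $R_d$ (for $f$) and $R_s$ (for $g$), and $\E[X;A]$ denotes the expectation of $X$ times the indicator function of the event $A$. Implied constants depend only on $q$. The notation $o(1)$ refers to $e\to\infty$ with all other parameters fixed.

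Let $S$ be the set of $\ep\in\{0,\ldots,p-1\}^3$ whose coordinate sum $|\ep|$ is congruent to $s$ modulo $p$. It has $p^2\geq9$ elements, since $\ep_1$ and $\ep_2$ determine $\ep_3$. Put $\ep^*=(p-1){\bf 1}-\ep$ and $b_\ep=(s-|\ep|)/p$, and note that
\begin{equation}\label{degrees}
t-2\leq b_\ep\leq t,\qquad s\geq3t .
\end{equation}
There are unique expansions
$$g=\sum_{\ep\in S}\bx^{\ep}g_\ep^p\quad(g_\ep\in R_{b_\ep}),\qquad\qquad
f=\sum_{\ep\in S}\bx^{\ep^*}f_\ep^p\quad(f_\ep\in R_{s-b_\ep}).$$
When $f$ and $g$ are chosen at random, all the components $f_\ep$ and $g_\ep$ are independent and uniformly distributed. Since $\psi(\bx^{\ep^*+\ep'}h^p)$ equals $h$ if $\ep=\ep'$ and $0$ otherwise, we have
\begin{equation}\label{bilinear}
\cC_f(g)=\sum_{\ep\in S}f_\ep g_\ep .
\end{equation}

Let $B(g)$ be the base scheme of the forms $g_\ep$, and let $c(g)$ be the codimension in $R_s$ of the degree $s$ part of the ideal that they generate. By \eqref{bilinear}, the additive map $f\mapsto\cC_f(g)$ has an image of order $q^{N_s-c(g)}$. Hence
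\begin{equation}\label{fixedg}
\Prob_f\bigl(\cC_f(g)=\lambda g\bigr)\leq q^{c(g)-N_s}.
\end{equation}

\subsection{The contribution of forms with a large base scheme}

We begin with base schemes that are finite.

\begin{lemma}\label{finitetail}
Let $t'\geq0$. Choose at least nine forms independently and uniformly at random, with prescribed degrees in the interval $[t'-2,t']$, and let $B$ be their base scheme. Then for all $L\geq0$,
$$\E\bigl[q^{|B|};\ L\leq|B|<\infty\bigr]=O(q^{-L/3}).$$
\end{lemma}

\begin{proof}
Let $Y$ be a finite scheme that occurs as the base scheme, with $|Y|=\ell$. If $B=Y$, then each of the first nine forms vanishes on $Y$. By Lemma~\ref{conditions}, this has probability at most $q^{-9(\ell-\sqrt{2\ell})/2}$. By Theorem~\ref{hilb}, the expectation is therefore
$$O\Bigl(\sum_{\ell\geq L}q^{\ell}\cdot q^{3\ell}\cdot q^{-9(\ell-\sqrt{2\ell})/2}\Bigr)
=O\Bigl(\sum_{\ell\geq L}q^{-\ell/2+9\sqrt{\ell/2}}\Bigr)=O(q^{-L/3}).$$
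\hfill\end{proof}

\begin{lemma}\label{tail}
For all $L\geq0$ we have
$$\E_g\bigl[q^{c(g)};\ g\neq0,\ |B(g)|>L\bigr]=O(q^{-L/3}+q^{-s/2}).$$
Moreover, $\Prob_g(|B(g)|=\infty)=o(1)$.
\end{lemma}

\begin{proof}
If $B(g)$ is finite, then $c(g)\leq|B(g)|$ by \eqref{degrees} and Lemma~\ref{koszul}. Such $g$ contribute $O(q^{-L/3})$ by Lemma~\ref{finitetail}.

Suppose that $g\neq0$ and that $B(g)$ is infinite. Then the $g_\ep$ have a greatest common divisor $h$ of degree $m$, with $1\leq m\leq t$. We have $g=h^pg'$, where $g'\in R_{s-pm}$ has components $g'_\ep=g_\ep/h$. These have a finite base scheme $B'$, and their degrees lie in $[t-m-2,\,t-m]$. Since $s-m\geq3(t-m)$, Lemma~\ref{koszul} shows that they generate a subspace of $R_{s-m}$ of dimension at least $N_{s-m}-|B'|$. Multiplying by $h$, we obtain
$$c(g)\leq N_s-N_{s-m}+|B'|.$$
There are at most $q^{N_m}$ choices for $h$. By Lemma~\ref{finitetail} with $L=0$, the sum of $q^{|B'|}$ over all possible $g'$ is $O(q^{N_{s-pm}})$. The contribution of a given $m$ to the expectation is thus
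$$O\bigl(q^{N_m+N_{s-pm}-N_{s-m}}\bigr).$$
Now $N_{a+b}=N_a+N_b+ab-1$ for $a,b\geq0$, and $N_{(p-1)m}-N_m\geq p(p-2)m^2/2\geq pm^2/2$. Hence
\begin{eqnarray*}
N_m+N_{s-pm}-N_{s-m}&=&1+N_m-N_{(p-1)m}-(p-1)m(s-pm)\\
&\leq&1-\frac{pm^2}2-\frac{m(s-pm)}2\ =\ 1-\frac{ms}2 .
\end{eqnarray*}
Summing over $m\geq1$ gives $O(q^{-s/2})$. Since $c(g)\geq0$, this also proves the last assertion.
\end{proof}

\subsection{The count with conditions at finitely many points}

Let $M\geq1$ be an integer at least as large as the degree of every point of $Z_0$. Let $\cF_d^M$ be the set of $f\in R_d$ that satisfy $f|_{Z_0}\in\Sigma$ and are not singular at any closed point of degree at most $M$. Thus $\cF_d\subset\cF_d^M$. The following lemma is the reason that every local density in our count equals $1$.

\begin{lemma}\label{local}
Let $Y$ be a finite subscheme supported at points of degree at most $M$. If $e$ is large in terms of $|Y|$, then for every $f\in\cF_d^M$ the additive map
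$$R_s\to H^0(Y,\cO_Y(s)),\qquad g\mapsto(\cC_f(g)-\lambda g)|_Y,$$
is surjective.
\end{lemma}

\begin{proof}
By \eqref{interp}, the restrictions $g_\ep|_Y$ may be prescribed arbitrarily. We may therefore work at a single point $P$ of $Y$, which by symmetry we take to be a point $(x_0,y_0)$ of the chart $z=1$, with residue field $k$. Let $A$ be the local ring of $Y$ at $P$. We must show that
\begin{equation}\label{localmap}
A^S\to A,\qquad (g_\ep)\mapsto\sum f_\ep g_\ep-\lambda\sum\bx^\ep g_\ep^p,
\end{equation}
is surjective. Consider the two linear forms on $k^S$ given by
$$\ell_1(v)=\sum f_\ep(P)\,v_\ep,\qquad \ell_2(v)=\sum(x_0^{\ep_1}y_0^{\ep_2})^{1/p}\,v_\ep .$$
If $\ell_1=a\ell_2$ with $a\in k$, then in $k[x,y]$ modulo $(x-x_0)^p$ and $(y-y_0)^p$ we have
$$f\equiv a^p\sum_{\ep_1,\ep_2}x^{p-1-\ep_1}x_0^{\ep_1}\,y^{p-1-\ep_2}y_0^{\ep_2}=a^p(x-x_0)^{p-1}(y-y_0)^{p-1}.$$
This makes $f$ singular at $P$, contrary to hypothesis. Hence $\ell_1$ is nonzero on $\ker\ell_2$. After lifting a suitable vector and scaling it by a unit, we obtain $v\in A^S$ such that $\sum f_\ep v_\ep=1$ and $\nu=\sum\bx^\ep v_\ep^p$ lies in the maximal ideal of $A$.

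For $u\in A$, the map \eqref{localmap} sends $uv$ to $u-\lambda\nu u^p$. This expression is additive in $u$, and it is the product of $u$ with a unit. It therefore defines an injection, and hence a bijection, of the finite set $A$.
\end{proof}

\begin{theorem}\label{mainterm}
We have
$$\E_f\bigl[n(f);\ f\in\cF_d^M\bigr]=\Prob_f(f\in\cF_d^M)+O(q^{-M/3})+o(1).$$
\end{theorem}

\begin{proof}
Define finite subschemes $Z$ and $Y$ by
$$\cI_Z=\cI_{Z_0}\cap\prod_{\deg P\leq M}\m_P^2,\qquad\qquad
\cI_Y=\cI_Z\prod_{\deg P\leq M}\m_P^M .$$
Then $\cF_d^M$ is stable under adding any form whose components all vanish on $Z$. Also, $\cI_Y\subset\cI_Z\cI_B$ for every finite scheme $B$ with $|B|\leq M$. Take $e$ large in terms of $|Y|$. For $g\in R_s$, put
\begin{eqnarray*}
\alpha(g)&=&q^{N_s}\,\Prob_f\bigl(f\in\cF_d^M\mbox{ and }\cC_f(g)=\lambda g\bigr),\\
\beta(g)&=&q^{|Y|}\,\Prob_f\bigl(f\in\cF_d^M\mbox{ and }(\cC_f(g)-\lambda g)|_Y=0\bigr).
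\end{eqnarray*}
Interchanging the order of summation, and using Lemma~\ref{local} for the second equality, we find
\begin{equation}\label{swap}
\E_g[\alpha(g);\ g\neq0]=\E_f\bigl[n(f);\ f\in\cF_d^M\bigr],\qquad
\E_g[\beta(g)]=\Prob_f(f\in\cF_d^M).
\end{equation}

We claim that $\alpha(g)=\beta(g)$ whenever $|B(g)|\leq M$. Let $V$ be the group of $f\in R_d$ such that every $f_\ep$ vanishes on $Z$ and $\cC_f(g)$ vanishes on $Y$. By \eqref{bilinear} and Lemma~\ref{koszul}, the map $f\mapsto\cC_f(g)$ takes $V$ onto $H^0(\cI_Y(s))$, which has order $q^{N_s-|Y|}$. The set of $f$ counted by $\beta(g)$ is a union of cosets of $V$. On each of these cosets, $\cC_f(g)-\lambda g$ is equidistributed in $H^0(\cI_Y(s))$. The claim follows.

It remains to bound the terms of \eqref{swap} with $|B(g)|>M$. By \eqref{fixedg} we have $\alpha(g)\leq q^{c(g)}$, so these terms contribute $O(q^{-M/3})+o(1)$ to the first expectation, by Lemma~\ref{tail}. The image of $f\mapsto\cC_f(g)|_Y$ is the ideal of $\cO_Y$ generated by the $g_\ep$, so
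$$\beta(g)\leq q^{|Y\cap B(g)|}\leq q^{\min(|Y|,\,|B(g)|)} .$$
Hence the terms with $M<|B(g)|<\infty$ contribute $O(q^{-M/3})$ to the second expectation, by Lemma~\ref{finitetail}. Those with $|B(g)|=\infty$ contribute $o(1)$, by Lemma~\ref{tail}.
\end{proof}

\subsection{The contribution of branch curves with a singular point of large degree}

Theorem~\ref{poonen}(b) is not enough to pass from $\cF_d^M$ to $\cF_d$, because $n(f)$ is unbounded. We need the following weighted version.

\begin{theorem}\label{sieve}
We have
$$\lim_{M\to\infty}\,\limsup_{e\to\infty}\ \E_f\bigl[n(f);\ f\mbox{ is singular at a closed point of degree}>M\bigr]=0.$$
\end{theorem}

For fixed $g$, we shall move $f$ by Koszul relations. Given distinct $\ep,\eta\in S$, put
$$K_{\ep\eta}=\bx^{\ep^*}g_\eta^p-\bx^{\eta^*}g_\ep^p .$$
If $h$ is a form of degree $s-b_\ep-b_\eta$, then $h^pK_{\ep\eta}\in R_d$, and by \eqref{bilinear} the value of $\cC_f(g)$ does not change when $h^pK_{\ep\eta}$ is added to $f$. By \eqref{degrees}, the degree of $h$ is at least $s/3$.

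\begin{lemma}\label{jets}
If $g$ is not singular at $P\in\PP^2(\bar\F_q)$, then the forms $K_{\ep\eta}$ span $\cO_P/\m_P^2$ over~$\bar\F_q$.
\end{lemma}

\begin{proof}
We may assume that $P=(x_0,y_0)$ lies in the chart $z=1$. Let $\Lambda$ be the quotient of $\bar\F_q[x,y]$ by $(x-x_0)^p$ and $(y-y_0)^p$. For $a\in\Lambda$, let $\theta(a)$ be the coefficient of $(x-x_0)^{p-1}(y-y_0)^{p-1}$ in the Taylor expansion of $ag$. This is also the coefficient of $x^{p-1}y^{p-1}$ when $ag$ is written in the basis $x^iy^j$ $(0\leq i,j<p)$ of $\Lambda$. That basis consists of the monomials $\bx^{\ep^*}$, and we have $\theta(\bx^{\ep^*})=g_\ep(P)^p$. These values are not all zero, as $g\notin\m_P^2$. Therefore the images of the $K_{\ep\eta}$ span $\ker\theta$.

Since $g\notin\m_P^2$, the functional $\theta$ is nonzero on some monomial in $x-x_0$ and $y-y_0$ of degree $2p-2$ or $2p-3$. Such a monomial lies in $\m_P^2$. Hence $\ker\theta+\m_P^2\Lambda=\Lambda$, as required.
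\end{proof}

\begin{lemma}\label{cosetsieve}
Suppose that $g\in R_s$ is not singular at any closed point of degree greater than $M$. Among the solutions $f\in R_d$ of $\cC_f(g)=\lambda g$, the proportion that are singular at a closed point of degree greater than $M$ is $O(q^{-M}+s^2q^{-s/3})$.
\end{lemma}

\begin{proof}
We adapt the argument of \cite[Lems.~2.4--2.6]{Poonen}. Enumerate the forms $K_{\ep\eta}$ as $K_1,\ldots,K_r$. It suffices to prove the bound for
$$f=f_0+\sum_{i=1}^rh_i^pK_i,$$
where $f_0\in R_d$ is fixed and the $h_i$ are independent random forms of the appropriate degrees, each at least $s/3$. On a standard affine chart, let $J(f)$ be the vector consisting of $f$ and its two partial derivatives. Then
$$J(f)=J(f_0)+\sum_ih_i^p\,J(K_i).$$
By Lemma~\ref{jets}, the vectors $J(K_i)$ have rank $3$ at every closed point of degree greater than~$M$.

Let $P$ be a closed point with $M<\deg P\leq s/3$. By \eqref{interp}, the values $h_i(P)$ are uniformly distributed in the residue field, so $f$ is singular at $P$ with probability $q^{-3\deg P}$. There are $O(q^{2n})$ closed points of degree $n$, so these points contribute $O(q^{-M})$ in all.

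Each closed point of degree greater than $\max(M,s/3)$ lies in one of $O(1)$ open sets $U$ of the following kind: $U$ is the locus in a standard chart where the determinant $D$ of three of the vectors $J(K_i)$ is nonzero. Fix a nonempty such $U$, say for the indices $1,2,3$, and fix $h_i$ for $i>3$. By Cramer's rule, the singular locus of $f$ in $U$ is defined by equations
\begin{equation}\label{cramer}
Dh_i^p=A_i\qquad(i=1,2,3),
\end{equation}
where $D$ and the $A_i$ are polynomials of degree $O(s)$ that do not depend on $h_1,h_2,h_3$.

Let $W$ be an integral closed subscheme of $U$ that either has positive dimension or is a point of degree greater than $s/3$. The spaces of functions on $W$ given by polynomials of degree at most $j$ grow strictly with $j$ until they contain all polynomial functions. Hence the restrictions $h_i|_W$ form a space of dimension at least $s/3$. At most one element of this space satisfies the $i$-th equation of \eqref{cramer}, since $W$ is reduced. That equation therefore holds identically on $W$ with probability at most $q^{-s/3}$.

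We apply this three times. Except with probability $q^{-s/3}$, the first equation defines a curve of degree $O(s)$ in $U$, possibly empty. Except with probability $O(sq^{-s/3})$, the second equation holds identically on none of its components, and then the first two equations have $O(s^2)$ common closed points, by B\'ezout's theorem. Except with probability $O(s^2q^{-s/3})$, the third equation fails at each of these points whose degree exceeds $s/3$. This proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{sieve}:}
Fix $L$, and count the pairs $(f,g)$ according to $g\neq0$. By \eqref{fixedg} and Lemma~\ref{tail}, those with $|B(g)|>L$ contribute $O(q^{-L/3})+o(1)$ to the expectation.

For the remaining $g$ we have $c(g)\leq L$. Among them, the forms that are singular at a closed point of degree greater than $M$ contribute at most $q^L\delta(M)+o(1)$, by \eqref{fixedg} and Theorem~\ref{poonen}(b). The others contribute $O(q^{L-M})+o(1)$, by \eqref{fixedg} and Lemma~\ref{cosetsieve}. The upper limit over $e$ is therefore
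$$O\bigl(q^{-L/3}+q^L\delta(M)+q^{L-M}\bigr).$$
Now let $M\to\infty$, and then $L\to\infty$. $\Box$\vspace{2ex}

\subsection{From the average to a lower bound on the proportion}

We can now prove Theorem~\ref{average}, for any admissible family.

\begin{theorem}\label{familyaverage}
As $e\to\infty$, the average of $n(f)$ over $f\in\cF_d$ tends to $1$.
\end{theorem}

\begin{proof}
Every element of $\cF_d^M\setminus\cF_d$ is singular at a closed point of degree greater than $M$. By Theorem~\ref{poonen}(b) and Theorem~\ref{sieve}, replacing $\cF_d^M$ with $\cF_d$ changes each side of the formula in Theorem~\ref{mainterm} by an amount whose upper limit over $e$ tends to $0$ as $M\to\infty$. Hence
$$\E_f[n(f);\ f\in\cF_d]=\Prob_f(f\in\cF_d)+o(1).$$
Since $\cF$ is admissible, the probability on the right is bounded away from $0$ for large $e$, and we may divide by it.
\end{proof}

Restoring the solution $g=0$ gives the average $2$ asserted in Theorem~\ref{average}.

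\begin{corollary}\label{familycor}
Let $p=3$, and let $f$ range over any admissible family. Then $X_f$ is ordinary for a lower density of at least $(q-2)/(q-1)$ of the forms $f$. The group $H^2_\et(X_f,\Z/3\Z)$ has average order $2$, and it vanishes for a lower density of at least $1/2$ of the forms $f$.
\end{corollary}

\begin{proof}
Take $\lambda=0$. The kernel of the semilinear map $\cC_f$ is an $\F_q$-vector space. So by Lemma~\ref{cartier}(a), we have $n(f)\geq q-1$ whenever $X_f$ is not ordinary. By Theorem~\ref{familyaverage}, such $f$ have upper density at most $1/(q-1)$.

Next take $\lambda=1$. By Lemma~\ref{cartier}(b), the order of $H^2_\et(X_f,\Z/3\Z)$ is $1+n(f)$, which has average~$2$. If the group is nontrivial, then $n(f)\geq2$. Such $f$ therefore have upper density at most $1/2$.
\end{proof}

For the family of all smooth forms, Corollary~\ref{familycor} gives \eqref{precise} and Theorems~\ref{ordinary} and~\ref{etale}. For the family of smooth forms over $\F_3$ that take the value $-1$ at each of the thirteen points of $\PP^2(\F_3)$, it gives Corollary~\ref{pointless}.

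\section{Conclusion and future work}

The average in Theorem~\ref{average} is the one that would be obtained if the matrix of $\cC_f$ were uniformly random, as in the Friedman--Washington form \cite{FW} of the Cohen--Lenstra heuristics. This suggests that the proportion of ordinary double planes tends to
$$\prod_{i\geq1}(1-q^{-i}),$$
which is $56.01\ldots\%$ for $q=3$. We have proved only the lower bound \eqref{precise}, and we have not shown that a positive proportion of double planes fail to be ordinary.

Both questions could be approached through the higher moments of $\#\ker\cC_f$. To count $k$-tuples of elements of the kernel by our method, one would replace the Koszul complex in Lemma~\ref{koszul} with a Buchsbaum--Rim complex. The condition $j\geq3t$ then becomes $j\geq(k+2)t$, which is available only for $k\leq p-2$. A further idea is thus needed for the second moment when $p=3$.

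Finally, in characteristic $p\geq5$ the Cartier operator of the double plane $w^2=f$ is $g\mapsto\psi(f^{(p-1)/2}g)$, which is no longer additive in $f$. Theorem~\ref{average} then applies to one eigenspace of the cyclic cover $w^{p-1}=f$, and shows that the Cartier operator is bijective on that eigenspace for a lower density of at least $(q-2)/(q-1)$ of the smooth forms $f$. It does not give the analogue of Theorem~\ref{ordinary} for double planes in these characteristics.

\end{document}
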